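\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{thm}{section}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the characterization of sporadic Reinhardt polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When $n$ is not a power of two, the convex $n$-gons of largest perimeter for a given diameter are the \textit{Reinhardt polygons}.
Those with no rotational symmetry are called \textit{sporadic}.
Hare and Mossinghoff proved that sporadic Reinhardt $n$-gons exist if and only if $n=pqr$, where $p$ and $q$ are distinct odd primes and $r\geq2$.
We give a short proof of this theorem by recording a polygon as a set of roots of unity.
The case $n=pq$ then follows from one linear identity among four signs, and a sporadic polygon with $pqr$ sides is obtained by interleaving $r$ periodic ones with $pq$ sides.
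The same method shows that the proportion of sporadic polygons is close to $1$ for almost all $n$, and it counts them exactly when $n$ has just two odd prime divisors.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntroduction}

The \textit{diameter} of a convex polygon is the length of its longest chord, and its \textit{width} is the breadth of the narrowest strip that contains it.
Throughout, $n$ is a positive integer that is not a power of $2$.
For such $n$, three extremal problems for convex $n$-gons have the same solutions:
\begin{enumerate}[\quad1.]
\item Find the largest perimeter when the diameter is given (Reinhardt \cite{Reinhardt22}).
\item Find the largest width when the diameter is given (Bezdek and Fodor \cite{BezdekFodor00}).
\item Find the largest width when the perimeter is given (Audet, Hansen, and Messine \cite{AHM09}).
\end{enumerate}
To describe them, recall that a \textit{Reuleaux polygon} is a convex region of constant width bounded by finitely many circular arcs, each with radius equal to that width.
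A \textit{Reinhardt polygon} is an equilateral convex polygon inscribed in a Reuleaux polygon in such a way that its vertices include all the corners of the latter.

The diameters joining these corners form a star with an odd number $t$ of points.
If the polygon has $n$ sides, then the successive angles of the star are $k_1\pi/n,\ldots,k_t\pi/n$, where $[k_1,\ldots,k_t]$ is a composition of $n$.
We identify similar polygons, so this composition matters only up to cyclic shifts and reversal; such a class is a \textit{dihedral composition}.
Reinhardt's criterion \cite{Reinhardt22} (see also \cite{Mossinghoff06}) states that the Reinhardt $n$-gons correspond bijectively to the dihedral compositions of $n$ into an odd number of parts for which
\[
F(z)=1-z^{k_1}+z^{k_1+k_2}-\cdots+z^{k_1+\cdots+k_{t-1}}
\]
vanishes at the primitive $2n$th root of unity $\zeta=\exp(\pi\sqrt{-1}/n)$.

A Reinhardt polygon is \textit{periodic} if its composition consists of two or more copies of a shorter list, as in $[4,2,1,4,2,1,4,2,1]$, and it is \textit{sporadic} otherwise.
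Write $E_0(n)$ and $E_1(n)$ for the numbers of periodic and sporadic Reinhardt $n$-gons, and let $E(n)=E_0(n)+E_1(n)$.
The periodic polygons were enumerated by Gashkov \cite{Gashkov07} up to rotation and by Mossinghoff \cite{Mossinghoff11} up to rotation and reflection.
Mossinghoff also showed that $E_1(n)=0$ when $n$ has only one odd prime divisor.
Hare and Mossinghoff \cite{HM13} settled all the remaining cases, and so showed that $E_1(n)>0$ exactly when $n=pqr$ with $p$ and $q$ distinct odd primes and $r\geq2$.
We give a short proof of this entire characterization, which consists of the next two theorems.

\begin{thm}\label{thmPeriodic}
Let $p$ and $q$ be distinct odd primes.
If $n=pq$, or if $n=2^ap^b$ with $a\geq0$ and $b\geq1$, then $E_1(n)=0$.
\end{thm}

The proof for $n=pq$ in \cite{HM13} decomposes $F(z)$ into two summands, normalizes their coefficients, and reaches a contradiction by tracking parities.
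Most of that effort goes into the requirement that the nonzero coefficients of $F(z)$ alternate in sign.
In Section~\ref{secPeriodic} we remove this requirement by passing to the partial sums of the coefficients, which describe a choice of one element from each pair $\{w,-w\}$ of $2n$th roots of unity.
The theorem then takes a few lines of linear algebra.

\begin{thm}\label{thmSporadic}
Let $p$ and $q$ be distinct odd primes.
If $n=pqr$ with $r\geq2$, then $E_1(n)>0$.
\end{thm}

The constructions in \cite{HM13} and its sequel \cite{HM19} superimpose two block patterns.
One must check that the signs still alternate where the blocks overlap, and then treat the possible periods case by case.
In Section~\ref{secSporadic} we place the two patterns on different cosets of a subgroup.
They cannot overlap, and one observation excludes all periods at once.

It is also shown in \cite{HM13} that, for fixed odd primes $p<q$ and $\epsilon>0$, the ratio $E_1(pqr)/E(pqr)$ exceeds $(2^p-2)/(p2^q+2^p-2)-\epsilon$ for all large $r$ with no odd prime divisor below $p$.
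In \cite{HM19} it is shown that $E_1(n)>E_0(n)$ for almost all $n$.
Both statements follow from the next one, which we also prove in Section~\ref{secSporadic}.

\begin{thm}\label{thmNumber}
Let $n=pqr$, where $p$ is the least odd prime divisor of $n$ and $q>p$ is prime.
Then
\[
\frac{E_1(n)}{E(n)}>1-8n\left(1+\frac{2^p-2}{2^q}\right)^{-r}.
\]
In particular, this ratio tends to $1$ as $r\to\infty$ with $p$ and $q$ fixed.
Moreover, for each $\epsilon>0$, the integers $n$ with $E_1(n)/E(n)<1-\epsilon$ have density zero.
\end{thm}

Section~\ref{secCounting}, which is not needed for these theorems, finds $E_1(n)$ exactly when $n$ has two odd prime divisors and compares the result with published computations.

Several of our ingredients are known.
The description of Reinhardt polygons by signed roots of unity appears in Akiyama and Kamae \cite{AK22}, and Mulansky and Potschka \cite{MP24} use the same encoding for the perimeter problem.
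Identity \eqref{eqnRectangle} below is the two-dimensional ``cube rule'' \cite[Thm.~2.3]{KMSV20}.
Its consequence for $pq$th roots of unity is essentially a case of a theorem of de Bruijn \cite{deBruijn53}; see Lam and Leung \cite[Thm.~3.3]{LL00}.
Splitting a vanishing sum along cosets is likewise standard \cite[Thm.~3.1]{LL00}, and the idea of combining patterns that come from two different primes is that of \cite{HM13}.
Our contribution is to show that these tools together reduce the characterization to two short arguments.
(We have not been able to compare them with Gashkov's articles \cite{Gashkov07,Gashkov13}; our account of the first follows \cite{HM13}.)
The proofs of the three theorems assume only Reinhardt's criterion, which is also the starting point of \cite{HM13}, and the fact that a primitive $m$th root of unity has degree $\varphi(m)$ over $\mathbb{Q}$.

\section{Proof of Theorem~\ref{thmPeriodic}}\label{secPeriodic}

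Let $\mu_m$ denote the group of $m$th roots of unity.
A \textit{half-set} of $\mu_{2n}$ is a subset that contains exactly one element of each pair $\{w,-w\}$.
A \textit{Reinhardt set} for $n$ is a half-set of $\mu_{2n}$ whose elements sum to $0$.
A \textit{symmetry} of a nonempty set $A\subseteq\mu_{2n}$ is a number $u$ with $uA=A$.
The symmetries form a subgroup of $\mu_{2n}$.
For a half-set this subgroup does not contain $-1$, so its order is odd.

We first restate Reinhardt's criterion in these terms.

\begin{lem}\label{lemSets}
Reinhardt $n$-gons correspond bijectively to Reinhardt sets for $n$, taken up to rotation by $\mu_{2n}$ and complex conjugation.
A polygon is periodic if and only if its set has a symmetry other than $1$.
\end{lem}

\begin{proof}
Given a composition $[k_1,\ldots,k_t]$ of $n$ with $t$ odd, cut the cyclic list $1,\zeta,\ldots,\zeta^{2n-1}$ into $2t$ runs of lengths $k_1,\ldots,k_t,k_1,\ldots,k_t$, and let $A$ be the union of every second run, beginning with the first.
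Multiplication by $-1$ advances each run by $t$ places, so $A$ is a half-set.
Conversely, the maximal runs of any half-set alternate with those of its complement, say $2t$ runs in all.
Multiplication by $-1$ advances them by $t$ places and exchanges the two kinds, so $t$ is odd and the set is a rotation of one just constructed.
Changing the first run or the direction of reading shifts or reverses the composition, and the complement of $A$ is the rotation $-A$.
Thus classes of half-sets correspond to dihedral compositions with an odd number of parts.

Let the runs begin at $\zeta^{s_0},\ldots,\zeta^{s_{2t-1}}$, so that $s_i=k_1+\cdots+k_i$ and $s_{i+t}=s_i+n$ for $0\leq i<t$.
Summing a geometric series over each run of $A$ gives
\[
(1-\zeta)\sum_{w\in A}w=\sum_{i=0}^{2t-1}(-1)^i\zeta^{s_i}=2F(\zeta).
\]
Hence $A$ is a Reinhardt set exactly when $F(\zeta)=0$.

Finally, $A$ has a symmetry other than $1$ exactly when the cyclic list of $2t$ run lengths is unchanged by a shift of $2e$ places for some $e$ with $0<e<t$.
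Since $t$ is odd, these shifts reduce modulo $t$ to all the nonzero shifts of $[k_1,\ldots,k_t]$.
So this happens exactly when the composition is periodic.
\end{proof}

We call a Reinhardt set periodic or sporadic according to its polygon.

\begin{proof}[Proof of Theorem~\ref{thmPeriodic}]
Let $A$ be a Reinhardt set for $n$.
We must find a symmetry of $A$ other than $1$.

Suppose first that $n=pq$, and let $\alpha$ and $\beta$ generate $\mu_p$ and $\mu_q$.
Then
\[
A=\{c_{ij}\alpha^i\beta^j : 0\leq i<p,\ 0\leq j<q\}
\]
for some signs $c_{ij}=\pm1$.
Substituting $\alpha^0=-(\alpha+\cdots+\alpha^{p-1})$ and $\beta^0=-(\beta+\cdots+\beta^{q-1})$ in the sum of the elements of $A$, we get
\[
\sum_{i=1}^{p-1}\sum_{j=1}^{q-1}(c_{ij}-c_{i0}-c_{0j}+c_{00})\,\alpha^i\beta^j=0.
\]
The $(p-1)(q-1)=\varphi(pq)$ products $\alpha^i\beta^j$ occurring here span $\mathbb{Q}(\mu_{pq})$, so they are linearly independent over $\mathbb{Q}$.
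Therefore
\begin{equation}\label{eqnRectangle}
c_{ij}=c_{i0}+c_{0j}-c_{00}
\end{equation}
for all $i$ and $j$, the cases $i=0$ and $j=0$ being trivial.
If some $c_{i0}$ and some $c_{0j}$ were both equal to $-c_{00}$, then $c_{ij}=-3c_{00}$, which is not a sign.
So either every $c_{i0}$ equals $c_{00}$, or every $c_{0j}$ does.
In the first case \eqref{eqnRectangle} gives $c_{ij}=c_{0j}$, so $\alpha A=A$.
In the second it gives $c_{ij}=c_{i0}$, so $\beta A=A$.

Now suppose that $n=2^ap^b$.
Put $m=n/p$, and write $A=\{c_j\zeta^j:0\leq j<n\}$ with $c_j=\pm1$.
Since $-\zeta^m$ generates $\mu_p$, the polynomial $\sum_{i=0}^{p-1}(-z^m)^i$ vanishes at $\zeta$.
Its degree is $(p-1)m=\varphi(2n)$, so it is the minimal polynomial of $\zeta$.
Hence
\[
\sum_{j=0}^{n-1}c_jz^j=g(z)\sum_{i=0}^{p-1}(-z^m)^i
\]
with $\deg(g)<m$.
Comparing coefficients gives $c_{j+im}\zeta^{j+im}=c_j\zeta^j(-\zeta^m)^i$ for $0\leq j<m$ and $0\leq i<p$.
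Thus $A$ is a union of cosets of $\mu_p$.
\end{proof}

\section{Proofs of Theorems~\ref{thmSporadic} and~\ref{thmNumber}}\label{secSporadic}

Let $n=pqr$.
The group $\mu_{2n}$ is the disjoint union of the $r$ cosets $\zeta^j\mu_{2pq}$ with $0\leq j<r$, and each of these is closed under negation.
Therefore, for any Reinhardt sets $A_0,\ldots,A_{r-1}$ for $pq$, the union
\begin{equation}\label{eqnInterleave}
A=A_0\cup\zeta A_1\cup\cdots\cup\zeta^{r-1}A_{r-1}
\end{equation}
is a Reinhardt set for $n$.
Its \textit{pieces} $\zeta^jA_j$ are its intersections with the cosets.

\subsection{Proof of Theorem~\ref{thmSporadic}}
For $\ell\in\{p,q\}$, let
\[
B_\ell=(\mu_{pq}\setminus\mu_\ell)\cup(-\mu_\ell).
\]
This is a Reinhardt set for $pq$, since $\mu_{pq}$ and $\mu_\ell$ each sum to $0$.
A symmetry of $B_\ell$ has odd order, so it lies in $\mu_{pq}$ and preserves $B_\ell\setminus\mu_{pq}=-\mu_\ell$.
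It follows that the symmetry group of $B_\ell$, and of every rotation of it, is exactly $\mu_\ell$.

Now let
\[
A=B_p\cup\zeta B_q\cup\cdots\cup\zeta^{r-1}B_q,
\]
and suppose that $uA=A$.
Multiplication by $u$ permutes the cosets of $\mu_{2pq}$, so it permutes the pieces of $A$.
Only the first piece has symmetry group $\mu_p$, so $uB_p=B_p$ and $u\in\mu_p$.
But then $u$ preserves every coset, and hence every piece.
Since $r\geq2$, there is a second piece $\zeta B_q$, and so $u\in\mu_q$ as well.
Thus $u=1$, and $A$ is sporadic.
\qed

\medskip
For example, take $p=3$, $q=5$, and $r=2$.
Reading the runs of $B_3\cup\zeta B_5$ from $\zeta^{28}$ gives $[6,2,1,4,1,1,3,2,1,1,1,1,2,1,3]$, which is the sporadic $30$-gon of \cite[Fig.~2(b)]{HM13}.

\subsection{Proof of Theorem~\ref{thmNumber}}\label{subsecNumber}
Let $\ell$ be an odd prime divisor of $n$.
A half-set of $\mu_{2n}$ invariant under $\mu_\ell$ is a choice of one coset from each of the $n/\ell$ pairs $\{w\mu_\ell,-w\mu_\ell\}$.
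There are $2^{n/\ell}$ such sets, and each sums to $0$.
Every periodic set is of this kind for some $\ell$.
The exponents $n/\ell$ are distinct integers no larger than $n/p=qr$, so
\[
E_0(n)\leq\sum_{\ell}2^{n/\ell}<2^{qr+1}.
\]

The same count, applied to $pq$, gives $2^q$ Reinhardt sets invariant under $\mu_p$ and $2^p$ invariant under $\mu_q$.
Only the two sets $\pm\mu_{pq}$ are invariant under both.
This makes
\[
N=2^p+2^q-2
\]
Reinhardt sets for $pq$, and \eqref{eqnInterleave} turns them into $N^r$ different Reinhardt sets for $n$.
Each polygon accounts for at most $4n$ sets, so $E(n)\geq N^r/(4n)$.
Thus $E_0(n)/E(n)<8n(2^q/N)^r$, which is the stated inequality.

For the last assertion, fix $Q$.
If $n$ has at least two odd prime divisors up to $Q$, take $p$ and $q$ to be the two smallest.
Then $E_0(n)/E(n)<8n(1+2^{-Q})^{-n/Q^2}$, which is less than $\epsilon$ for large $n$.
The remaining integers have density
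\[
\biggl(1+\sum_{\ell}\frac{1}{\ell-1}\biggr)\prod_{\ell}\biggl(1-\frac1\ell\biggr)\leq(1+2\sigma)e^{-\sigma},
\]
where $\ell$ now runs over the odd primes up to $Q$ and $\sigma=\sum_\ell1/\ell$.
This bound tends to $0$ as $Q\to\infty$, because $\sigma\to\infty$.
\qed

\section{Counting sporadic Reinhardt polygons}\label{secCounting}

When $p$ and $q$ are the only odd prime divisors of $n$, construction \eqref{eqnInterleave} produces every Reinhardt set, and we obtain an exact count.
With $N$ as above, put
\[
M=2^{(p+1)/2}+2^{(q+1)/2}-2,\qquad S(k)=N^k-2^{pk}-2^{qk}+2^k.
\]

\begin{thm}\label{thmExact}
Suppose that $n=pqr$ has no odd prime divisors besides the distinct odd primes $p$ and $q$.
Then $E_1(n)=S(r)/(4n)+T/4$, where
\[
T=\begin{cases}
S(r/2), & \textrm{$r$ even},\\
MN^{(r-1)/2}-2^{(pr+1)/2}-2^{(qr+1)/2}+2^{(r+1)/2}, & \textrm{$r$ odd}.
\end{cases}
\]
\end{thm}

\begin{proof}
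Here $\varphi(2n)=r\varphi(2pq)$, so $1,\zeta,\ldots,\zeta^{r-1}$ are linearly independent over $\mathbb{Q}(\mu_{2pq})$.
A half-set therefore sums to $0$ only if each of its pieces does, and so every Reinhardt set $A$ has the form \eqref{eqnInterleave}.
By Theorem~\ref{thmPeriodic}, the $N$ sets in Section~\ref{subsecNumber} are the only choices for each $A_j$.
The set $A$ is periodic exactly when all the $A_j$ are invariant under $\mu_p$ or all are invariant under $\mu_q$.
By inclusion and exclusion, there are $S(r)$ sporadic sets.

We count their orbits under the dihedral group of order $4n$ by Burnside's lemma.
No nontrivial rotation fixes a sporadic set.
A reflection $\zeta^j\mapsto\zeta^{k-j}$ with $k\equiv n$ mod $2$ sends some $w$ to $-w$, so it fixes no half-set.
The other $n$ reflections are conjugate to the one with $k=r-1$, which fixes $A$ exactly when $A_{r-1-j}=\overline{A_j}$ for every $j$.
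It remains to show that $T$ sporadic sets satisfy this condition.

If $r$ is even, we choose the first $r/2$ of the $A_j$ freely, and inclusion and exclusion gives $S(r/2)$.
If $r$ is odd, we choose the first $(r-1)/2$ freely, and the middle one must equal its conjugate.
A set for $pq$ invariant under $\mu_p$ is given by a sign for each coset $\beta^j\mu_p$, with $j$ taken modulo $q$, and conjugation exchanges the signs at $j$ and $-j$.
So $2^{(q+1)/2}$ of these sets are self-conjugate, as are $2^{(p+1)/2}$ of those invariant under $\mu_q$.
Both counts include $\pm\mu_{pq}$, which leaves $M$ self-conjugate sets in all.
Inclusion and exclusion again gives $T$.
\end{proof}

For $r=2$ we have $T=S(1)=0$ and $S(2)=2(2^p-2)(2^q-2)$, so we recover the formula
\[
E_1(2pq)=\frac{(2^{p-1}-1)(2^{q-1}-1)}{pq}
\]
of \cite[Thm.~1.3]{HM19}.
Table~\ref{tableCounts} lists some values given by Theorem~\ref{thmExact}.
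Each agrees with the exhaustive computation of \cite{Mossinghoff11}, as reported in \cite[Table~1]{HM13}.

\begin{table}[ht]
\caption{Values of $E_1(n)$ from Theorem~\ref{thmExact}.}\label{tableCounts}
\begin{tabular}{rcrrr}
$n$ & $(p,q,r)$ & $S(r)$ & $T$ & $E_1(n)$\\\hline
$30$ & $(3,5,2)$ & $360$ & $0$ & $3$\\
$45$ & $(3,5,3)$ & $21\,600$ & $96$ & $144$\\
$60$ & $(3,5,4)$ & $1\,032\,480$ & $360$ & $4\,392$\\
$63$ & $(3,7,3)$ & $308\,448$ & $336$ & $1\,308$\\
$75$ & $(3,5,5)$ & $45\,648\,000$ & $6\,000$ & $153\,660$\\
$84$ & $(3,7,4)$ & $53\,978\,400$ & $1\,512$ & $161\,028$\\
$90$ & $(3,5,6)$ & $1\,936\,932\,480$ & $21\,600$ & $5\,385\,768$\\
$140$ & $(5,7,4)$ & $353\,717\,280$ & $7\,560$ & $633\,528$
\end{tabular}
\end{table}

\end{document}
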